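\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\CO}{\mathrm{CO}}

\title{The hyperbolic Directed Spanning Forest: short proofs of its topological properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flammant proved that, in every dimension, the hyperbolic Directed Spanning Forest is a single tree, and he described its bi-infinite branches and their limits on the boundary. We give short, self-contained proofs of both theorems in their full form. A count of increasing chains of Poisson points yields one almost sure bound on the length of paths, valid forward and backward. Dilation invariance and Kolmogorov's zero-one law then reduce coalescence to showing that one event has positive probability, which is done by inserting finitely many points. No percolation argument, propagation of moments or second moment method is needed.
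\end{abstract}

\section{Introduction}

The large-scale shape of a random graph can depend strongly on the curvature of the space that carries it. Percolation gives a well-known instance: Benjamini \& Schramm \cite{BS} showed that infinitely many unbounded clusters can coexist in the hyperbolic plane.

The Directed Spanning Forest (DSF) gives another. Baccelli \& Bordenave \cite{BB} defined it in the Euclidean setting, by joining each point of a Poisson process to the nearest point lying further in a fixed direction. Coupier \& Tran \cite{CT} proved that the planar DSF is connected and has no bi-infinite branch. Garcia-Sanchez \cite{GS1} showed that the DSF is still connected in dimension $3$, and has infinitely many components from dimension $4$ on. In the hyperbolic space, Flammant \cite{F} found that it is always connected and has many bi-infinite branches. His work was then used to study the hyperbolic Radial Spanning Tree \cite{CFT}. As far as we know, \cite{F} contains the only proofs of these results. Our purpose is to give simpler ones.

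\bigbreak

Fix $d\ge1$ and $\lambda>0$. Let $H=\R^d\times(0,\infty)$ be the half-space model of the hyperbolic space, with distance $d_H$ and volume $d\mu=y^{-d-1}dx\,dy$. A point $z=(x_z,y_z)$ has \emph{abscissa} $x_z$ and \emph{ordinate} $y_z$. Let $N$ be a Poisson point process with intensity measure $\lambda\mu$. The \emph{parent} $A(z)$ of $z$ is the point of $\{w\in N:y_w>y_z\}$ nearest to $z$ for $d_H$. The hyperbolic DSF has vertex set $N$ and edges $[z,A(z)]$, drawn as Euclidean segments as in \cite{F}.

The points $A^n(z)$, $n\ge0$, are the \emph{ancestors} of $z$, and they form the \emph{trajectory} from $z$. There is no cycle, since the lowest vertex of a cycle would have two parents. So the DSF is a tree if and only if any two vertices have a common ancestor.

When $d=1$, let $\Lev_t$ be the set of $x\in\R$ such that $(x,e^t)$ lies on an edge, and let $\alpha_0$ be the intensity of the stationary point process $\Lev_0$. The \emph{coalescing height} $\tau_{[-a,a]}$ is the infimum of the $t\ge0$ such that all trajectories meeting $[-a,a]\times\{1\}$ pass through the same point at ordinate $e^t$.

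\begin{theorem}[Flammant]\label{T:tree}
For every $d\ge1$ and $\lambda>0$, the hyperbolic DSF is almost surely a tree. When $d=1$, we have $0<\alpha_0<\infty$ and
\[
\P[\tau_{[-a,a]}>t]\le 2\alpha_0ae^{-t}\qquad\text{for all }a,t>0.
\]
\end{theorem}

A \emph{bi-infinite branch} is a sequence $(z_n)_{n\in\Z}$ in $N$, considered up to a shift of indices, such that $z_{n+1}=A(z_n)$ for all $n$. It \emph{comes from} $x\in\R^d$ if $z_n\to(x,0)$ as $n\to-\infty$. We call $x$ \emph{exceptional} if at least two bi-infinite branches come from $x$.

\begin{theorem}[Flammant]\label{T:branches}
For every $d\ge1$ and $\lambda>0$, almost surely:\\
(i) there are infinitely many bi-infinite branches;\\
(ii) each of them comes from some $x\in\R^d$;\\
(iii) for every $x\in\R^d$, at least one of them comes from $x$;\\
(iv) the set of exceptional points is Lebesgue-null and dense in $\R^d$, and it is countable when $d=1$.

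In addition, each fixed $x\in\R^d$ is almost surely not exceptional.
\end{theorem}

In \cite{F}, the fluctuations of a trajectory in a thin strip are bounded by comparison with a dependent percolation. Two recursions, based on Palm measures and mass transports between levels, turn this into forward and backward moment estimates. Coalescence follows from martingale convergence and a uniform lower bound on conditional probabilities, and bi-infinite branches are produced by a second moment method.

Our proof makes three simplifications. First, we only show that the part of a trajectory below ordinate $h$ has Euclidean length $O(\sqrt h)$, locally uniformly. This follows from the Mecke formula, and it serves in both directions. The sharper moment estimates of \cite{F} are neither used nor reproved. Second, by dilation invariance, the probability that the DSF is a tree \emph{equals} the probability that the trajectories from one fixed cylinder coalesce. This probability is $0$ or $1$, so a single local modification suffices and no uniform estimate is required. Third, the length bound lets us construct a branch from every boundary point directly.

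Several ideas come from earlier work. From \cite{F} we keep the general plan (fluctuations, then a local modification), the capture of a trajectory by a point placed above one of its vertices, the count of separating points when $d=1$, and the deduction of uniqueness from coalescence and dilations. Bounding the number of ordered chains by a factorial is the classical way to exclude descending chains \cite{HM,DL}. Passing from one trajectory to all of them by the Mecke formula is also standard; see \cite{GS2} for the Radial Spanning Tree. Our modification is an instance of insertion tolerance \cite{HS}. The passage from a deviation bound to asymptotic directions, and to a dense set of exceptional ones, follows the approach of Howard \& Newman \cite{HN}.

\bigbreak

Section \ref{S:settings} collects the standard facts that we use. Section \ref{S:fluct} proves the length bound. Theorems \ref{T:tree} and \ref{T:branches} are proved in Sections \ref{S:coal} and \ref{S:branches}. Planarity, which is needed only for the statements specific to $d=1$, is checked in the Appendix.

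\section{General settings}\label{S:settings}

\subsection{The half-space model}

We write $\|\cdot\|$ for the Euclidean norm and set $o=(0,1)\in H$. We use the following classical facts \cite[Section 4.6]{R}. The distance is given by
\begin{equation}\label{E:dist}
\cosh d_H(z,w)=1+\frac{\|z-w\|^2}{2y_zy_w}.
\end{equation}
In particular $d_H(z,w)\ge|\ln(y_w/y_z)|$, with equality when $x_z=x_w$. Hyperbolic balls are Euclidean balls. Geodesics are vertical half-lines or half-circles orthogonal to $\R^d\times\{0\}$.

The maps $(x,y)\mapsto(rx+s,ry)$, with $r>0$ and $s\in\R^d$, are isometries and preserve the order of ordinates. Hence the law of the DSF is invariant under horizontal translations and dilations.

\subsection{The Poisson process}

Almost surely, $N$ has finitely many points in each compact subset of $H$, and has points of arbitrarily large ordinate. It accumulates at every point of $\R^d\times\{0\}$, because the Euclidean half-balls centered there have infinite volume. Also almost surely, its points have distinct ordinates, none is equidistant from two others, and no three lie on a Euclidean line. We always work on this event.

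The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$,
\begin{equation}\label{E:mecke}
\E\Big[\sum_{\mathbf w}f(\mathbf w,N)\Big]
=\lambda^n\int_{H^n}\E\big[f(\mathbf w,N\cup\{w_1,\dots,w_n\})\big]\,\mu^{\otimes n}(d\mathbf w),
\end{equation}
where the sum runs over the $n$-tuples $\mathbf w=(w_1,\dots,w_n)$ of distinct points of $N$.

The trajectory from a deterministic point $z\in H$ is a.s.\ well defined, and it does not change when $z$ is added to $N$. It has the law of the trajectory from $o$, dilated by $y_z$ and translated by $x_z$. This is how we compute the right-hand side of \eqref{E:mecke} when $n=1$.

\subsection{First properties of the edges}

\begin{lemma}\label{L:edge}
As $L\to\infty$, $\P[\|A(o)-o\|>L]$ decays faster than any power of $L$.
\end{lemma}

\begin{proof}
Let $r=\|A(o)-o\|$ and $s>0$. By \eqref{E:dist}, $A(o)$ minimizes $\|w-o\|^2/y_w$ over the points $w\in N$ with $y_w>1$. So, if $N$ meets the cylinder $\{\|x\|\le s,\ 1<y<2\}$, then
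\[
r-1\le\frac{r^2}{1+r}\le\frac{r^2}{y_{A(o)}}\le s^2+1.
\]
The volume of the cylinder is proportional to $s^d$. Hence $\P[r>s^2+2]\le e^{-cs^d}$ for some $c>0$.
\end{proof}

\begin{lemma}\label{L:planar}
If $d=1$, then almost surely two distinct edges can meet only at a common endpoint.
\end{lemma}

Lemma \ref{L:planar} is proved in the Appendix. It implies that two trajectories that meet coincide from then on. Their left-right order is therefore never reversed.

\section{Controlling the length of trajectories}\label{S:fluct}

\subsection{Statement of the bounds}

For $h>0$, let $F_h(z)$ be the first ancestor of $z$ with ordinate at least $h$. Thus $F_h(z)=z$ if $y_z\ge h$, and $F_h\circ F_{h'}=F_h$ for $h'\le h$.

\begin{proposition}\label{P:length}
Almost surely, the ordinate tends to infinity along every trajectory, and for each integer $R\ge1$ there is a random $K_R<\infty$ with the following property. Let $z\in N$ and $y_z<h\le R$. If the path from $z$ to $F_h(z)$ has a vertex $v$ with $\|x_v\|\le R$, then its Euclidean length is at most $K_R\sqrt h$.
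\end{proposition}

The vertex $v$ may be either end of the path, so this is both a forward and a backward bound. We deduce it from an estimate on the length that a trajectory travels before its ordinate doubles:
\[
\ell(z):=\sum_{n\ge0}\|A^{n+1}(z)-A^n(z)\|\,\mathbf 1\{y_{A^n(z)}<2y_z\}.
\]

\begin{lemma}\label{L:double}
All moments of $\ell(o)$ are finite.
\end{lemma}

\subsection{Proof of Lemma \ref{L:double}}

Let $L\ge1$ be an integer, $k=L^{d+1}$ and $W=\{\|x\|\le kL,\ 1\le y<2\}$. We consider two bad events.

The first is that some $z\in(N\cup\{o\})\cap W$ satisfies $\|A(z)-z\|>L$. By \eqref{E:mecke}, its probability is at most
\[
\big(1+\lambda(2kL)^d\big)\,\P[\|A(o)-o\|>L/2].
\]

The second is that $N$ contains points $(x_1,y_1),\dots,(x_k,y_k)$ with $1<y_1<\dots<y_k<2$ and $\|x_i-x_{i-1}\|\le L$ for all $i$, where $x_0=0$. The density of $\mu$ is at most $1$ in this strip, and the ordinates range over a simplex of volume $1/k!$. By \eqref{E:mecke}, the probability of this event is at most
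\[
\frac{(\lambda(2L)^d)^k}{k!}\le\Big(\frac{e\lambda2^d}{L}\Big)^k.
\]

Suppose that neither event occurs, and let $z_n=A^n(o)$. By induction on $n\le k$, as long as $y_{z_n}<2$ we have $\|z_n-o\|\le nL$, hence $z_n\in W$, hence $\|z_{n+1}-z_n\|\le L$. Since the second event fails, $y_{z_k}\ge2$. Therefore $\ell(o)\le kL=L^{d+2}$.

By Lemma \ref{L:edge} and the two bounds above, $\P[\ell(o)>L^{d+2}]$ decays faster than any power of $L$. \qed

\subsection{Proof of Proposition \ref{P:length}}

Fix $R$ and put $\varphi(z)=\sqrt{1+\|x_z\|}$. For deterministic $z$, the variable $\ell(z)$ has the law of $y_z\ell(o)$. So \eqref{E:mecke} and Lemma \ref{L:double} give
\[
\E\Bigg[\sum_{z\in N,\ y_z\le R}\Big(\frac{\ell(z)}{\sqrt{y_z}\,\varphi(z)}\Big)^{2d+2}\Bigg]
=\lambda R\,\E[\ell(o)^{2d+2}]\int_{\R^d}\frac{dx}{(1+\|x\|)^{d+1}}<\infty.
\]
Hence there is an a.s.\ finite $C$ such that
\begin{equation}\label{E:uniform}
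\ell(z)\le C\sqrt{y_z}\,\varphi(z)\qquad\text{for all }z\in N\text{ with }y_z\le R.
\end{equation}

As $R$ is arbitrary, $\ell(z)<\infty$ for all $z\in N$. The trajectory from $z$ must then reach ordinate $2y_z$, since otherwise it would have infinitely many vertices in a compact subset of $H$. This proves the first assertion.

Now take $z$ and $h$ as in the statement. Set $u_0=z$, and let $u_{j+1}$ be the first ancestor of $u_j$ with ordinate at least $2y_{u_j}$. The path from $u_j$ to $u_{j+1}$ has length $\ell(u_j)$. Let $m$ be the last index with $y_{u_m}<h$. The path from $z$ to $F_h(z)$ is contained in the path $\Gamma$ from $u_0$ to $u_{m+1}$, and
\begin{equation}\label{E:geom}
\sum_{j=0}^m\sqrt{y_{u_j}}\le\sqrt h\,\sum_{i\ge0}2^{-i/2}\le4\sqrt h.
\end{equation}
For $j\le m$ and any vertex $v$ of the path from $u_j$ to $u_{j+1}$, \eqref{E:uniform} gives
\[
|\varphi(v)-\varphi(u_j)|\le\frac{\|v-u_j\|}{\varphi(v)+\varphi(u_j)}\le\frac{\ell(u_j)}{\varphi(u_j)}\le C\sqrt{y_{u_j}}.
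\]
By \eqref{E:geom}, $|\varphi(v)-\varphi(z)|\le4C\sqrt R$ for every vertex $v$ of $\Gamma$. One of these vertices satisfies $\varphi\le\sqrt{1+R}$, so all of them satisfy $\varphi\le C':=\sqrt{1+R}+8C\sqrt R$. Using \eqref{E:uniform} and \eqref{E:geom} again, the length of $\Gamma$ is $\sum_{j\le m}\ell(u_j)\le4CC'\sqrt h$. \qed

\section{Coalescence of trajectories}\label{S:coal}

We prove the two parts of Theorem \ref{T:tree} independently of each other.

\subsection{The coalescing height in dimension $1+1$}

Let $d=1$. The argument of this subsection is essentially that of \cite{F}. It rests on an elementary mass transport identity. If $P$ is a random countable set of pairs $(s,s')\in\R^2$, whose law is invariant under simultaneous translation of both coordinates, then
\begin{equation}\label{E:mt}
\E\,\#\{(s,s')\in P:s\in[0,1)\}=\E\,\#\{(s,s')\in P:s'\in[0,1)\}.
\end{equation}
Indeed, the mean number $m(i,j)$ of pairs in $[i,i+1)\times[j,j+1)$ satisfies $m(0,j)=m(-j,0)$, and we sum over $j\in\Z$.

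For each edge that crosses ordinate $1$, pair the abscissa of its lower end with that of the crossing point. The crossing points are distinct by Lemma \ref{L:planar}. So \eqref{E:mt}, \eqref{E:mecke} and Lemma \ref{L:edge} give
\[
\alpha_0=\lambda\int_0^1\P[y_{A(o)}>1/y]\,\frac{dy}{y^2}=\lambda\,\E[y_{A(o)}-1]\in(0,\infty).
\]
By dilation, $\Lev_t$ has intensity $\alpha_0e^{-t}$.

Fix $t>0$. Following the trajectories defines a map $g:\Lev_0\to\Lev_t$, which is non-decreasing by Lemma \ref{L:planar}. Let $S$ be the set of $x\in\Lev_0$ such that $g(x')<g(x)$ for all $x'\in\Lev_0$ with $x'<x$. The map $g$ is injective on $S$. Applying \eqref{E:mt} to the pairs $(x,g(x))$, $x\in S$, shows that $S$ has intensity at most $\alpha_0e^{-t}$.

If $\tau_{[-a,a]}>t$, then two consecutive points of the finite set $\Lev_0\cap[-a,a]$ have different images, and the larger one belongs to $S$. Thus
\[
\P[\tau_{[-a,a]}>t]\le\E\,\#(S\cap[-a,a])\le2\alpha_0ae^{-t}.
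\]

\subsection{General case: reduction to a single event}

Let $d\ge1$, and let $\CO$ be the event that the DSF is a tree. For $r>0$, let $Q_r=\{\|x\|<r,\ 0<y<r\}$, and let $\CO_r$ be the event that any two points of $N\cap Q_r$ have a common ancestor.

\begin{lemma}\label{L:positive}
$\P[\CO_1]>0$.
\end{lemma}

We first finish the proof of Theorem \ref{T:tree} using this lemma. The events $\CO_r$ decrease to $\CO$ as $r\to\infty$, and by dilation invariance they all have the same probability. Hence $\P[\CO]=\P[\CO_1]>0$.

By Proposition \ref{P:length}, every trajectory passes above every ordinate $h$. So $\CO$ coincides a.s.\ with the event that any two points of $N\cap\{y>h\}$ have a common ancestor. That event depends only on $N\cap\{y>h\}$. Kolmogorov's zero-one law, applied to the independent restrictions of $N$ to the strips $\{n<y\le n+1\}$, now gives $\P[\CO]=1$. \qed

\subsection{Proof of Lemma \ref{L:positive}}

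We insert, just above ordinate $1$, a finely spaced and slowly rising chain of points that captures every trajectory from $Q_1$.

\paragraph{Step 1: choice of the chain.}
For $M>0$, let $\Sigma=\{\|x\|\le M\}\times\{1\}$. This is a compact set of volume zero. By Proposition \ref{P:length} with $R=h=1$, we can fix $M$ large, and then $\varepsilon>0$ small, so that the following event $G$ has positive probability:
\begin{itemize}
\item for every $z\in N\cap Q_1$, the path from $z$ to $F_1(z)$ stays in $\{\|x\|\le M\}$;
\item every point of $N$ is at hyperbolic distance at least $2\varepsilon$ from $\Sigma$.
\end{itemize}
Let $U\subset H^n$ be the set of tuples $(w_1,\dots,w_n)$ such that:
\begin{itemize}
\item $1<y_{w_1}<\dots<y_{w_n}$, and $d_H(w_i,w_{i+1})<\varepsilon$ for $i<n$;
\item $d_H(w_i,\Sigma)<\varepsilon$ for all $i$, and $\max_{p\in\Sigma}\min_i d_H(p,w_i)<\varepsilon$.
\end{itemize}
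The set $U$ is open. It is non-empty for a suitable $n$, which we fix. Indeed, $\Sigma$ is compact and connected, so it contains a finite $\varepsilon/2$-dense sequence with steps shorter than $\varepsilon/2$. It suffices to raise the $i$-th term by $i\delta$, with $\delta>0$ small. Thus $\mu^{\otimes n}(U)>0$.

\paragraph{Step 2: the chain forces coalescence.}
Suppose that $G$ occurs. Let $\mathbf w\in U$, and let $A'$ be the parent map of $N'=N\cup\{w_1,\dots,w_n\}$. It is a.s.\ well defined for almost every $\mathbf w$.

For $i<n$, the point $A'(w_i)$ is at distance less than $\varepsilon$ from $w_i$, hence less than $2\varepsilon$ from $\Sigma$. It is therefore some $w_j$ with $j>i$. So $w_n$ is an ancestor of every $w_i$.

Let $z\in N'\cap Q_1=N\cap Q_1$. We claim that its new trajectory contains some $w_i$. If not, it equals the old trajectory, because each $u\in N$ satisfies $A'(u)\in\{A(u),w_1,\dots,w_n\}$. Let $u$ be its last vertex with $y_u<1$. The point $A(u)=F_1(z)$ lies vertically above $\Sigma$, at distance at least $2\varepsilon$ from it, so $y_{A(u)}\ge e^{2\varepsilon}$. Also $(x_u,1)\in\Sigma$, so some $w_i$ is at distance less than $\varepsilon$ from $(x_u,1)$. Then
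\[
d_H(u,w_i)<\ln(1/y_u)+\varepsilon<\ln(y_{A(u)}/y_u)\le d_H(u,A(u)).
\]
Since $w_i$ is higher than $u$, we get $A'(u)\ne A(u)$, a contradiction. Hence $w_n$ is an ancestor of every point of $N'\cap Q_1$, and $N'\in\CO_1$.

\paragraph{Step 3: conclusion.}
By \eqref{E:mecke} and Step 2,
\[
\E\Big[\mathbf 1_{\CO_1}\sum_{\mathbf w}\mathbf 1_U(\mathbf w)\Big]\ge\lambda^n\mu^{\otimes n}(U)\,\P[G]>0.
\]
So $\CO_1$ is not a null event. \qed

\section{Bi-infinite branches and their limits on the boundary}\label{S:branches}

We now prove Theorem \ref{T:branches}, working on the almost sure event of Proposition \ref{P:length}. Only Step 3 involves further probabilistic arguments.

\subsection{Step 1: convergence toward the past}

Let $\gamma=(z_n)_{n\in\Z}$ be a bi-infinite branch. Apply Proposition \ref{P:length} with $h=y_{z_0}$ and $R\ge\|z_0\|$. For each $n<0$, the path from $z_n$ to $F_h(z_n)=z_0$ has length at most $K_R\sqrt h$. So $z_n$ converges in $\R^{d+1}$ as $n\to-\infty$. The limit is not in $H$, because $N$ is locally finite. This proves (ii).

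In particular, for every $h>0$, the branch $\gamma$ has a first vertex with ordinate at least $h$. We denote it by $F_h(\gamma)$.

\subsection{Step 2: a branch from every point}

For $x\in\R^d$ and $h,r>0$, set
\[
V_h(x,r):=\{F_h(z):z\in N,\ \|z-(x,0)\|<r\},\qquad V_h(x):=\bigcap_{r>0}V_h(x,r).
\]

\begin{lemma}\label{L:V}
For all $x\in\R^d$ and $h>0$:\\
(a) $V_h(x)$ is finite and non-empty, and $V_h(x')\subset V_h(x)$ for all $x'$ close enough to $x$;\\
(b) $F_h(V_{h'}(x))=V_h(x)$ for $0<h'\le h$;\\
(c) $\|v-(x,0)\|\le K_R\sqrt h$ for all $v\in V_h(x)$ and all integers $R\ge\max(h,\|x\|+1)$;\\
(d) $V_h(x)=\{F_h(\gamma):\gamma\text{ is a bi-infinite branch coming from }x\}$.
\end{lemma}

\begin{proof}
Let $R$ be as in (c), and let $r\le\min(h,1)$. By Proposition \ref{P:length}, $V_h(x,r)$ is contained in
\[
\{v:\ y_v\ge h,\ \|v-(x,0)\|\le r+K_R\sqrt h\}.
\]
Letting $r\to0$ gives (c). This set is compact in $H$, so $V_h(x,r)$ is finite. It is also non-empty, and it shrinks as $r$ decreases. Hence
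\begin{equation}\label{E:stable}
V_h(x)=V_h(x,r)\qquad\text{for all small enough }r.
\end{equation}
Since $V_h(x')\subset V_h(x,r)$ whenever $\|x'-x\|<r$, this proves (a). Together with $F_h\circ F_{h'}=F_h$, it also proves (b).

If $\gamma=(z_n)$ comes from $x$, then $F_h(z_n)=F_h(\gamma)$ for all sufficiently negative $n$, so $F_h(\gamma)\in V_h(x)$. Conversely, let $v_0\in V_h(x)$ and $h_j=2^{-j}h$. By (b), we can choose successively $v_{j+1}\in V_{h_{j+1}}(x)$ with $F_{h_j}(v_{j+1})=v_j$. By (c), $v_j\to(x,0)$. The trajectories from the $v_j$ are nested, and their union is a bi-infinite branch $\gamma$. It comes from $x$ by Step 1. Finally $F_h(v_j)=v_0$ for all $j$, so $F_h(\gamma)=v_0$.
\end{proof}

Points (a) and (d) give (iii), and (iii) implies (i).

\subsection{Step 3: uniqueness at a fixed point}

Two branches with the same value of $F_h$ have the same vertices above ordinate $h$. By Lemma \ref{L:V}(d), it follows that
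\begin{equation}\label{E:exc}
x\text{ is not exceptional}\iff\#V_h(x)=1\text{ for all rational }h>0.
\end{equation}
By \eqref{E:stable}, $\#V_h(x)=\lim_{k\to\infty}\#V_h(x,1/k)$. So this condition is jointly measurable in $(x,N)$.

By Theorem \ref{T:tree}, the finitely many points of $V_1(0)$ a.s.\ have a common ancestor. So $V_h(0)=F_h(V_1(0))$ is a singleton for all large $h$, and $\P[\#V_h(0)=1]\to1$ as $h\to\infty$. By dilation invariance this probability does not depend on $h$, so it equals $1$.

Hence $0$ is a.s.\ not exceptional. By translation invariance, the same holds for each fixed $x$. By Fubini's theorem, the set of exceptional points is a.s.\ Lebesgue-null.

\subsection{Step 4: density and countability of exceptional points}

Suppose that some open ball $B\subset\R^d$ contains no exceptional point. Fix $x\ne x'$ in $B$ and an integer $R\ge\max(\|x\|,\|x'\|)+1$. Let $h\in(0,1]$ be rational. By \eqref{E:exc} and Lemma \ref{L:V}(a), the singleton $V_h(\cdot)$ is locally constant on $B$, hence constant. Lemma \ref{L:V}(c) then gives $\|x-x'\|\le2K_R\sqrt h$, which is false for small $h$. So the exceptional points are dense.

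Finally, let $d=1$. View each bi-infinite branch as a continuous function giving the abscissa in terms of the ordinate. For each exceptional $x$, choose two branches $f_x,g_x$ coming from $x$, and a pair of rationals $(q,h)$, such that $f_x(h)<q<g_x(h)$. If $x<x'$ are exceptional, then $g_x<f_{x'}$ near ordinate $0$. By Lemma \ref{L:planar}, $g_x\le f_{x'}$ everywhere, so $x$ and $x'$ receive different pairs. The set of exceptional points is thus countable, and Theorem \ref{T:branches} is proved. \qed

\section{Appendix: planarity in dimension $1+1$}

We prove Lemma \ref{L:planar}. No three points of $N$ are collinear. So, if the lemma fails, there are two edges $[z,w]$ and $[u,v]$, with $w=A(z)$ and $v=A(u)$, that cross transversally at an interior point $p$. By symmetry, we may assume that
\[
y_z<y_u<y_p<\min(y_v,y_w).
\]
Let $B$ be the closed hyperbolic ball centered at $z$ with $w$ on its boundary. Let $B'$ be the one centered at $u$ with $v$ on its boundary. Both are Euclidean discs. By the definition of parents, $u,v\notin B$ and $w\notin B'$.

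Extend the geodesic from $u$ to $z$ beyond $z$, until it meets $\partial B$ at a point $u^*$. Then
\[
d_H(u,u^*)=d_H(u,z)+d_H(z,w)\ge d_H(u,w),
\]
so $u^*\notin B'$. The ordinate has no local minimum along a geodesic and $y_u>y_z$, so $y_{u^*}<y_z$.

The part of a circle lying outside a disc is an arc or the whole circle. We can therefore go from $w$ to $u^*$ within $\partial B\setminus B'$, and then from $u^*$ to $z$ along a Euclidean segment. This curve lies in $B$. Its first part avoids $[u,v]$ because $[u,v]\subset B'$. Its second part avoids $[u,v]$ because it stays below ordinate $y_u$.

Since $p\in B$ and $u,v\notin B$, the straight line through $u$ and $v$ meets the convex set $B$ only within $[u,v]$. The curve thus avoids this whole line. This is impossible, because the line separates $z$ from $w$. \qed

\end{document}
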